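# Extending Partial Drawings with Few Crossings in Single-Exponential Time

Claude

*Autonomous unpublished manuscript*

## Abstract

The *Partially Predrawn Crossing Number* problem takes an $n$-vertex graph $G$, a drawing of a subgraph $H$, and an integer $k$. It asks whether the drawing can be completed to a drawing of $G$ with at most $k$ new crossings. The case $k=0$ is *Partially Embedded Planarity*, which is solvable in linear time. For general $k$, Hamm and Hliněný proved fixed-parameter tractability by way of Courcelle's theorem, which gives no practical bound on the dependence on $k$.

We solve the problem in deterministic time $2^{O(k)}n^{O(1)}$ for every connected graph $G$. The predrawn part is arbitrary and, in particular, may be disconnected. We express the prescribed drawing by conditions on angles and faces, and show that only $2^{O(k)}$ patterns of these conditions have to be considered at each separator of a suitable decomposition.

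## 1 Introduction

Drawing extension problems ask how to add to a drawing without changing what is already there. In the most basic of them, Partially Embedded Planarity, no crossings are allowed. When a planar extension does not exist, one wants an extension with as few crossings as possible. This problem contains the ordinary crossing number problem and is therefore NP-hard [11]. We study how its complexity grows with the number $k$ of new crossings.

**Prior Work.** For $k=0$, Angelini et al. [1] gave a linear-time algorithm, and Jelínek, Kratochvíl and Rutter [15] determined the obstructions. Fink, Rutter and Sandhya [10] obtained a much simpler linear-time test by encoding the prescribed drawing in colors on the angles around vertices.

Without a predrawn part, Grohe [12] showed that the crossing number is fixed-parameter tractable, and Lokshtanov et al. [16] reached the running time $2^{O(k\log k)}n$. The framework of Colin de Verdière and Hliněný [6] solves many variants in time $2^{\mathrm{poly}(k)}n^2$, including some with a prescribed rotation system.

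Less is known for an arbitrary predrawn part. Chimani and Hliněný [5] treat the insertion of few edges. Hamm and Hliněný [13] proved fixed-parameter tractability in $k$, and Hamm, Klute and Parada [14] extended this to restricted drawing styles. Both proofs rest on Courcelle's theorem.

**Crossings and Relative Positions.** In a planar extension, an undrawn part stays within one face of the given drawing, and this face can often be computed in advance. With crossings, it may travel through several faces to reach a predrawn component. A dynamic program must then remember, for each piece of a separating curve, in which face it lies. Naively this gives $n^{O(k)}$ states. Even if only $O(k)$ faces matter, there are $k^{O(k)}$ ways to distribute their names. Moreover, a large planar region cannot simply be contracted, since its two mirror images may need different numbers of crossings.

**Our approach.** We prove that the problem can be solved in time $2^{O(k)}n^{O(1)}$ whenever $G$ is connected (Theorem 12). The proof has three parts.

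1. Some optimal drawing meets every separator of a decomposition in a plane pattern of size $O(k)$, which we call a *frame*.
2. The decomposition can be chosen so that the vertices and faces named in a frame are connected by a tree of degree three. Tracing this tree recovers all names from an unlabeled plane graph. This leaves $2^{O(k)}$ frames.
3. A general instance can be cut into instances of treewidth $O(k)$ so that only one bit, an orientation, is passed across each cut.

> **Algorithm 1.** High-level view of the algorithm.
>
> 1. Remove at most $k+1$ edges to obtain a planar graph, and divide each of its triconnected components into levels.
> 2. For each of $O(k)$ offsets:
>    1. Select edge cuts at regularly spaced levels and isolate them.
>    2. For each selected cut, innermost first, solve the inside for both orientations by dynamic programming over frames. Replace the inside by a gadget that records the two costs.
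>    3. Solve what remains and glue the drawings.
>    4. If the result is a valid extension with at most $k$ crossings, return it.
> 3. Report that no extension exists.

Several ingredients have earlier sources. Recording faces on angles comes from [1, 10]. Dynamic programming over partitions of a surface, and simplifying them by moving monogons and digons, follow Colin de Verdière and Magnard [7]. The decomposition adapts an argument of Diestel et al. [9]. The treewidth reduction uses uncrossable edges [12], the shifting technique [3] and iterative compression [17]. The role of mirror images was pointed out in [13].

Section 3 presents the algorithm. Proofs of statements marked with ⋆ follow after the summary in Section 4.

## 2 Preliminaries

**Drawings.** All graphs are simple, which can be achieved by subdividing edges. We draw on the oriented sphere. This loses nothing, as a finished drawing can be perturbed to avoid the point at infinity. Edges are simple arcs, and apart from common ends they meet only in finitely many proper crossings of two edges. The *planarization* of a drawing has a vertex for each crossing. An *angle* of a plane graph is the gap between two consecutive edges at a vertex.

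Let $\mathcal H$ be the prescribed drawing of $H$. As in [13], we replace its crossings by vertices and so assume that it has none. The edges of $H$ are *fixed*, and the angles of $\mathcal H$ are *$H$-angles*. A drawing of $G$ is *valid* if an orientation-preserving homeomorphism maps its restriction to $H$ onto $\mathcal H$. Each side of a fixed edge, and each isolated vertex of $H$, *shows* the face of $\mathcal H$ that it borders in $\mathcal H$.

**Observation 1.** *A drawing of $G$ in which no two fixed edges cross is valid if and only if the fixed edges have the prescribed rotation at every vertex and no face of the drawn $H$ is shown two different faces of $\mathcal H$.*

Indeed, equal rotations give equal facial walks and, by Euler's formula, equally many faces. The second condition then says that the walks are grouped into faces as in $\mathcal H$.

**Instances.** Some edges may be marked *solid*. A valid drawing must not cross them. Intermediate instances also have *switches*. A switch is a vertex of degree 3, not an isolated vertex of $H$, with a cost in $\{0,\dots,k,\infty\}$ for each of its two rotations. The *cost* of a valid drawing is its number of crossings plus the costs at its switches.

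**Rigids and Cells.** A *rigid* of a connected planar graph $P$ is the skeleton of an R-node in the SPQR-tree [8] of one of its blocks. A rigid is triconnected. Hence its faces are unique, and each is bounded by an induced cycle whose removal leaves the rigid connected [20]. The graph $P$ is a subgraph of a graph obtained by gluing its rigids and graphs of treewidth at most 2 along vertices and edges.

A rigid partitions the edges of $P$ into *cells*.

- The cell of a vertex $y$ consists of the other blocks at $y$ and everything beyond them. Its *pole* is $y$.
- The cell of an edge $xy$ consists of the subgraph that $xy$ represents and everything hanging from the inner vertices of this subgraph. Its poles are $x$ and $y$.

Every connected piece that remains of a cell after removing the poles is attached to all of its poles.

## 3 Partially Predrawn Crossing Number

Sections 3.1 to 3.3 solve connected instances of treewidth at most $w$. There we write $N=k+w+1$, and we assume that $H$ has an edge and no isolated vertex. To ensure this, attach a fixed pendant edge to each isolated vertex of $H$, or fix an arbitrary edge if $H$ is empty. Neither changes the optimum. Section 3.4 removes the bound on the treewidth.

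### 3.1 Labels and Decompositions

The *labels* are the vertices of $G$, the $H$-angles, and the faces of $\mathcal H$. An edge *carries* its two ends. A fixed edge also carries the $H$-angles and faces that it borders. Thus an edge carries at most eight labels. In the *label graph* $L$, two labels are adjacent if some edge carries both. This graph is connected. Given a partition of $E(G)$, a label is *shared* if edges from two different parts carry it.

A *decomposition* is a rooted binary tree whose leaves are the edges of $G$. Let $E_\tau$ be the set of edges below a node $\tau$. An inner node $\tau$ with children $\sigma_1,\sigma_2$ defines the partition
$$\pi_\tau=(E_{\sigma_1},\,E_{\sigma_2},\,E(G)\setminus E_\tau).$$

**Lemma 2 (⋆).** *Suppose that a valid drawing with at most $k$ crossings exists. In time $2^{O(N)}n^{O(1)}$ we can compute a decomposition in which every $\pi_\tau$ has $O(N)$ shared labels, together with a tree $T_\tau\subseteq L$ of maximum degree 3 that contains these labels.*

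### 3.2 Frames

We first restate validity in local terms. In a drawing, a *face zone* is a component of the sphere minus the vertices and the fixed edges. An *angle zone* at a vertex $v$ of $H$ is a component of a small punctured disk around $v$ minus the fixed edges. A side of a fixed edge shows a face of $\mathcal H$ to the face zone beside it. At either end, it also shows an $H$-angle to the angle zone beside it. By Observation 1, $H$ is drawn correctly if and only if fixed edges do not cross each other and no zone is shown two different labels.

A *frame* for a partition $(E_1,\dots,E_q)$ with $q\le3$ is a plane multigraph $M$, possibly disconnected, with the following data.

- **(F1)** Its vertices are the shared vertices of $G$, at most $k$ *ports* of degree at most 4, and non-isolated *pegs*. Ports and pegs have no names.
- **(F2)** Each face has a color in $\{1,\dots,q\}$. The two sides of every edge have different colors. A shared vertex touches a face of color $i$ only if it is incident to an edge of $E_i$.
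- **(F3)** Each port has two *slots*. Each slot has a color and is meant either for a fixed or for a non-fixed edge. At most one slot per port is meant for a fixed edge.
- **(F4)** The edges of $M$ are partitioned into *face classes*. The edge ends at each shared vertex of $H$ are partitioned into *angle classes*. Each class has a *tag*, which is a shared label of the matching kind or a color.

Frames are considered up to orientation-preserving homeomorphism. A class stands for a face or an $H$-angle. Its tag gives the name if the label is shared, and otherwise only says which part carries it.

Color $i$ is *realizable* if the graph formed by $E_i$ has a drawing with the following two properties.

- **(R1)** The shared vertices are at their places in $M$. Everything else lies in the open faces of color $i$, except that non-solid edges may pass through ports. Each passage uses its own suitable slot of color $i$. Edges meet only at common ends and at ports, where they may cross or touch.
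- **(R2)** Form the zones of this drawing inside the faces of color $i$. Each zone borders members of at most one class of its kind and is shown at most one label. All zones that border a given class are together shown at most one label. If they are shown a label, then the tag of the class is this label or the color $i$.

A frame for three parts *induces* a frame for two parts by merging two colors. We delete the edges that now have the same color on both sides. We also delete isolated pegs and the vertices of $G$ that are no longer shared, which are isolated by (F2). Classes are restricted to what remains. A tag that is no longer shared is replaced by the color of the part that carries it.

**Lemma 3.** *Let $M$ be a frame for $(E_1,E_2,E_3)$. Suppose that the colors of $E_1$ and $E_2$ are realizable in the frames induced for $(E_1,E_2\cup E_3)$ and $(E_2,E_1\cup E_3)$, respectively. Then the color of $E_1\cup E_2$ is realizable in the frame induced for $(E_1\cup E_2,E_3)$.*

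*Proof.* Merging the other two colors does not change the faces of color $i$. A tag that thereby stops being shared is not carried by $E_i$, so it is replaced by the other color. The two given drawings therefore realize colors 1 and 2 in $M$. They meet only at shared vertices and ports, so their union satisfies (R1).

A zone of the union consists of old zones joined across deleted edges of $M$. Every old zone borders at most one class, so old zones that are joined border the same class.

Now consider a class. If its tag is a label, both drawings show only this label to the zones that border it. If its tag is a color, at most one of the two drawings shows them anything. In both cases at most one label is shown. If a label is shown, then an edge of $E_1\cup E_2$ carries it, and the new tag is this label or the merged color. This proves (R2). ∎

**Canonical Frames.** A valid drawing $D$ with at most $k$ crossings defines a frame for every partition. Color each edge of its planarization by the part that it belongs to. An angle is *bichromatic* if its two edges have different colors. In each face that has bichromatic angles, place a peg and join it to all of these angles. The crossings are the ports, and their slots describe the two crossing edges. Two frame edges are in the same face class if they lie in the same face of $H$. Two edge ends are in the same angle class if they lie in the same $H$-angle. The tag of a class is this face or angle if it is shared, and otherwise the color of the part that carries it.

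The drawing $D$ realizes every color of this *canonical frame*. Moreover, canonical frames induce canonical frames. The frame has one edge per bichromatic angle, and this number can be large, for example when many parallel paths alternate in color.

### 3.3 Instances of Small Treewidth

Fix a decomposition as in Lemma 2. The next two lemmas bound the size and the number of the frames that we need.

**Lemma 4 (⋆).** *If the minimum cost is at most $k$, then it is attained by a drawing whose canonical frames for all $\pi_\tau$ have $O(N)$ edges.*

**Lemma 5 (⋆).** *For each $\tau$ we can list, in time $2^{O(N)}n^{O(1)}$, a set of $2^{O(N)}$ frames of size $O(N)$ for $\pi_\tau$ that contains every canonical frame within the bound of Lemma 4.*

**Proposition 6.** *For a connected instance of treewidth at most $w$, we can find a valid drawing of minimum cost, provided this cost is at most $k$, in time $2^{O(k+w)}n^{O(1)}$.*

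*Proof.* We process the decomposition bottom-up and *accept* frames for $(E_\tau,E(G)\setminus E_\tau)$.

At a leaf, we accept a frame if the single edge has a realization that visits each face at most once. Such a route is determined by its first and last angle in each visited face, and by the side on which each other boundary component of that face lies. There are $2^{O(N)}$ routes, and we try them all. In a canonical frame, each piece of the edge has its own face, so canonical frames are accepted.

At an inner node $\tau$, we go through the list of Lemma 5. If the frames induced for both children are accepted, we accept the frame induced for $\tau$. At the root we use only frames that have no face of color 3. To compare two frames, we encode them as colored graphs of size $O(N)$ and test isomorphism, which takes time $2^{O(N)}$ [2].

For each switch, there is exactly one node $\tau$ such that the three edges of the switch lie in three different parts of $\pi_\tau$. At this node we use only frames in which the switch has degree 3. The order of the colors around the switch then determines its rotation, and we add the corresponding cost. For each accepted frame we keep the least sum of switch costs. At the root we add the number of ports.

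By Lemma 3, every accepted frame is realizable, and a realization is found by backtracking. At the root the frame has no edges, so its zones are the zones of the whole drawing. After removing touchings at ports, we obtain a valid drawing of at most the computed cost. Conversely, by induction, all canonical frames of the drawing from Lemma 4 are accepted, with at most its switch costs. ∎

### 3.4 Instances of Large Treewidth

Consider a connected instance without switches, and suppose that it has a valid drawing $D^*$ with at most $k$ crossings. Algorithm 1 checks its output, so all statements in this section may assume that $D^*$ exists.

For now we also assume that we are given a set $F$ of at most $k+1$ edges such that $G-F$ is connected and planar. Subdivide each edge of $F$ once. Splitting each new vertex into two leaves gives a connected planar graph $P$ with the same edge set as $G$. A *link* is a pair of edges that are the two halves of an edge of $F$, or that cross in $D^*$. There are at most $\ell=2k+1$ links.

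**Levels and Bonds.** Choose a root edge of $P$. In each rigid $R$, choose a face incident to the vertex or edge whose cell contains the root edge. The vertices of this face have *level* 1. The remaining vertices that share a face with a vertex of level $i$ have level $i+1$.

Levels on a common face differ by at most one, so the vertices of level at most $i$ induce a connected graph. Hence, for a component $K$ of the subgraph of $R$ induced by the levels above $i$, the graph $R-K$ is connected as well. We call the set of edges leaving $K$ a *bond at level $i$*. It has at least three edges, and it forms a cycle in the dual of $R$, which gives it a cyclic order. Its *inside* is the union of the cells with a pole in $K$.

Level $i$ of $R$ is *quiet* if no link joins a cell whose poles all have level $i$ or $i+1$ to a different cell.

**Lemma 7 (⋆).** *Consider a bond at a quiet level of $R$. No link joins an edge of its inside to an edge that is not inside. Moreover, if we draw every edge of $R$ along a path of its cell in $D^*$, then a simple closed curve crosses exactly the edges of the bond, once each and in their cyclic order.*

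An *offset* is an integer $r$ with $4\ell+4\le r\le8\ell+4$. It *selects* the levels $r+j(4\ell+1)$, $j\ge0$, in all rigids, together with the bonds at these levels. It is *good* if all selected levels are quiet.

**Lemma 8 (⋆).** *A good offset exists. For every offset, the insides of any two selected bonds are nested or disjoint.*

**Isolating the Bonds.** For each edge $xy$ of a selected bond, let $y$ be the end that is not in $K$. We perform two steps.

*Step 1.* Suppose that $y\notin V(H)$, and that both the cell of $y$ and the rest of $G$ contain vertices of $H$. Then add $y$ to $\mathcal H$ as an isolated vertex in the unique face incident to both.

After doing this for all $y$, we split the instance as long as possible. A split at such a vertex $y$ produces two subgraphs $G_1,G_2$ that each have an edge and share only $y$. It is allowed in two cases:

- one of $G_1,G_2$ contains no vertex of $H$; or
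- $y\in V(H)$, and a simple closed curve that meets $\mathcal H$ only in $y$ separates $H\cap G_1$ from $H\cap G_2$.

*Step 2.* Move the edges at $y$ that belong to the cell of $xy$ to a new vertex $y'$, and add a solid edge $yy'$. If both $y$ and $y'$ now have fixed edges, then $yy'$ is fixed and we split $y$ accordingly in $\mathcal H$. Otherwise $yy'$ is not fixed. In this case, if $y'$ has fixed edges, it takes the place of $y$ in $H$.

From now on, a selected bond means the corresponding cyclic sequence $\delta=(e_1,\dots,e_m)$ of new solid edges. A drawing *respects* $\delta$ if a simple closed curve crosses $e_1,\dots,e_m$ once each, in this order, and meets nothing else. The *sign* of the drawing says whether the inside lies to the left or to the right of this curve.

**Lemma 9 (⋆).** *For a good offset, Steps 1 and 2 take polynomial time and produce connected instances with the following properties.*

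1. *Each selected bond separates its instance into two connected sides.*
2. *The instances have valid drawings that respect all selected bonds and have at most $k$ crossings in total.*
3. *Any valid drawings of the instances can be combined into a valid drawing of $G$ without further crossings.*

**Cutting.** Let $X$ and $Y$ be the vertex sets inside and outside a selected bond $\delta$. We build an instance $G_Y$ by replacing $X$ with a *cap*, all of whose edges are solid.

Subdivide each $e_j$ twice, by $z_j$ and $z_j'$, with $z_j$ closer to $Y$. The three parts are fixed if $e_j$ is. Contract each component of $H[X]$ that is incident to a fixed $e_j$ into one vertex, and delete everything else in $X$. The prescribed drawing is obtained from $\mathcal H$ by the same operations. Then add the non-fixed cycles $z_0z_1\dots z_m$ and $z_0'z_1'\dots z_m'$ and the non-fixed edge $z_0z_0'$. We call the first cycle the *rim*.

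If no $e_j$ is fixed but both $X$ and $Y$ contain vertices of $H$, we also add a *marker*. That is, $z_0'$ becomes an isolated vertex of $H$ in the unique face of $\mathcal H$ incident to both $H[X]$ and $H[Y]$. The instance $G_X$ is defined symmetrically.

In a valid drawing of $G_Y$, the set $Y$ and the rest of the cap lie on different sides of the rim. This is because both are connected, both attach to $z_1,z_2,z_3$, and the cap is uncrossed. So the rotation at $z_0$ tells on which side of the rim $Y$ lies, and thereby defines a sign. The same holds for $G_X$. In both instances we make $z_0$ a switch, for now with cost zero.

**Lemma 10 (⋆).** *Suppose that some valid drawing respects $\delta$. Every such drawing yields valid drawings of $G_X$ and $G_Y$ of its sign and with the same total cost. Conversely, any valid drawings of $G_X$ and $G_Y$ with equal signs can be glued into a valid drawing with the same total cost.*

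We treat the selected bonds innermost first. For each, we solve $G_X$ twice, each time forbidding one sign by an infinite switch cost. The two optima become the costs of the switch $z_0$ of $G_Y$, with values above $k$ replaced by $\infty$. We then continue with $G_Y$. When no bond is left, we solve the remaining instances.

**Lemma 11 (⋆).** *For a good offset, every instance solved in this process has treewidth $O(k)$.*

**Theorem 12.** *Let $G$ be a connected graph with $n$ vertices, let $\mathcal H$ be a drawing of any subgraph of $G$, and let $k\ge0$. In deterministic time $2^{O(k)}n^{O(1)}$ we can extend $\mathcal H$ to a drawing of $G$ with at most $k$ new crossings, or decide that this is impossible. The same holds if some edges must not be crossed.*

*Proof.* Suppose first that $F$ is given. We try all offsets and abandon an offset if a step fails or exceeds its time bound. We return a drawing only after checking it, so a returned drawing is correct.

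If $D^*$ exists, then some offset is good by Lemma 8. For this offset, Proposition 6 and Lemma 11 solve each of the polynomially many instances in time $2^{O(k)}n^{O(1)}$. By Lemma 10, each cut retains a valid drawing of no larger cost that respects the remaining bonds. By Lemmas 9 and 10, the computed drawings therefore combine into a valid drawing with at most $k$ crossings.

To find $F$, ignore $\mathcal H$ and the solid marks, and insert the edges of $G$ one by one so that the graph stays connected. We maintain a drawing with at most $k$ crossings. Deleting the new edge and one edge of each crossing leaves a planar graph. We put deleted edges back between different components until this graph is connected, and then run the algorithm above. If it fails, then $G$ has no drawing with at most $k$ crossings at all. Otherwise, the last drawing provides $F$ in the same way. ∎

**Corollary 13.** *Suppose that, at each vertex of a graph, the cyclic order of an arbitrary subset of its edges is prescribed. A drawing that respects these orders and has at most $k$ crossings can be found, if one exists, in time $2^{O(k)}n^{O(1)}$.*

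*Proof.* Components can be drawn separately. Subdivide the constrained edges next to their vertex, and predraw the resulting disjoint stars with the prescribed rotations. In any drawing, these stars can be made so small that they are uncrossed. ∎

## 4 Summary

The algorithm is now fully described. It cuts the input along $O(k)$ candidate families of bonds and solves the pieces by dynamic programming over frames. Section 5 proves the three lemmas behind the dynamic program. Section 6 proves that the cuts are safe and leave pieces of small treewidth.

## 5 Full Details on Frames

### 5.1 The Decomposition

*Proof of Lemma 2.* We first show that $L$ has treewidth $O(N)$. Let $P'$ be the planarization of a valid drawing with at most $k$ crossings. Deleting the crossing vertices leaves a subgraph of $G$, so $P'$ has treewidth $O(N)$.

Seymour and Thomas [18] showed that, for a connected plane graph with at least two edges, the carving width of the medial graph is twice the branchwidth. In our terms, there is a binary tree whose leaves are the edges of $P'$ such that each tree edge defines a 2-coloring with $O(N)$ bichromatic angles.

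Suppose that two uncrossed edges of different colors carry the same label. Then there is a bichromatic angle at that vertex, in that $H$-angle, or in that face. For a face of $H$, this holds because the faces of $P'$ inside it are connected across non-fixed edges. Each angle accounts for at most three labels.

Now put each label into all nodes of the subtree spanned by the uncrossed edges that carry it. Put the $O(k)$ labels of crossed edges into all nodes. This is a tree decomposition of $L$ of width at most some $t=O(N)$.

**Bags in trees of degree three.** We now compute a tree decomposition of $L$ of width $O(t)$ in which every bag lies in a tree of maximum degree 3. The argument follows [9]. Let $h=6t+9$. The recursion receives a connected set $C$ whose neighborhood $X$ has at most $h$ vertices. It also receives a tree $T\subseteq L-C$ of maximum degree 3 such that

- $T$ contains $X$,
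- all leaves of $T$ lie in $X$, and
- the vertices of $X$ have degree at most 2 in $T$.

Initially, $T$ is a single label, and we run the recursion on each component $C$ of the rest. Before each recursive call, we prune the leaves that lie outside the new neighborhood.

If $|X|<h$, join a leaf of $T$ (or its only vertex) to a neighbor $c\in C$. Create the bag $X\cup\{c\}$ and recurse on the components of $C-c$.

Now let $|X|=h$. Since $L$ has treewidth at most $t$, some separation of order at most $t+1$ has at most $2h/3$ vertices of $X$ strictly on each side [4]. It then has at least $t+2$ of them strictly on each side. Hence there are disjoint sets $Y,Z\subseteq X$ of size $t+2$ that can be separated by $t+1$ vertices. We find such sets by enumeration and maximum flow.

Consider $L[C\cup Y\cup Z]$ without the edges inside $Y\cup Z$, and let $W$ be a minimum $Y$–$Z$ separator in this graph. By Menger's theorem there are $|W|$ disjoint $Y$–$Z$ paths with interior in $C$, each containing exactly one vertex of $W$. The set $W$ meets $C$, since $C$ connects $Y\setminus W$ to $Z\setminus W$. Create the bag $X\cup W$.

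A component $C'$ of $C-W$ has no neighbor in $Y\setminus W$ or none in $Z\setminus W$, say the latter. Its neighborhood then lies in $(X\setminus Z)\cup W$ and has fewer than $h$ vertices. Add to $T$ the parts of the paths that lead from $W\cap C$ to $Z$. These parts avoid $C'$. They end in distinct vertices of $Z\setminus W$, which are not neighbors of $C'$. So the invariant holds for $C'$. The enlarged tree also contains the bag $X\cup W$.

Each call removes a vertex from $C$, so the total time is $2^{O(N)}n^{O(1)}$. Finally, the labels of an edge of $G$ form a clique in $L$ and so lie in a common bag. Attach the edge as a leaf to such a bag. Make the tree binary by duplicating bags, and remove superfluous nodes. The labels shared in $\pi_\tau$ then lie in the bag of $\tau$. ∎

### 5.2 Small Frames

*Proof of Lemma 4.* Every node $\tau$ colors the edges with two colors, according to membership in $E_\tau$. Among the drawings of minimum cost, choose one that minimizes the total number of bichromatic angles over all nodes. It suffices to show that each of these colorings has $O(N)$ bichromatic angles, because an angle that is bichromatic for $\pi_\tau$ is bichromatic for one of the children of $\tau$.

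Fix $\tau$. Within each face of the planarization, join the bichromatic angles in pairs by disjoint *arcs* that separate the two colors. The arcs cut the sphere into monochromatic regions. Their ends form a set $Z$ of $O(N)$ shared vertices and crossings. We may assume that there are more than two arcs.

A *sector* is a maximal interval of equally colored edges around a vertex. A *monogon* or *digon* is a region that is a disk bounded by one or two arcs, respectively. The two corners of a digon may be at the same vertex. Only $O(k)$ arcs and regions touch a crossing in $Z$, and we disregard them.

**Moves.** A *move* takes a monogon or digon $A$ with its contents and reinserts it elsewhere, without reflecting it.

- A monogon goes to a bichromatic angle at the same vertex that does not bound $A$.
- A digon goes along an arc with the same ends that does not bound $A$.

A move preserves all crossings. It does not affect a switch, because a vertex of degree 3 has at most two bichromatic angles.

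At each corner, a move decreases the count for $\tau$ by two. It does not increase the count for any other node $\sigma$. To see this, note that one of the two color classes of $\tau$ is monochromatic for $\sigma$, say of color $a$.

- If the moved sector belongs to this class, its removal creates no additional color change, and it is reinserted next to an edge of color $a$.
- Otherwise, the sector had two neighbors of color $a$, and it gets at least one such neighbor again. Let $z$ be the color of the other new neighbor, and let $x$ be the color of the sector's edge next to it. The count changes by $[x\ne z]-[a\ne z]-[x\ne a]\le0$.

By our choice of the drawing, no move preserves validity.

Call $A$ *blank* if it has no fixed edge. Call it *loose* if it has fixed edges, but none at its corners. Every move of a blank region preserves validity. The boundary of a loose region lies in one face $f$ of $H$, and moving the region to another place in $f$ preserves validity.

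Hence, for each face $f$ and each choice of corners, there is at most one loose digon. Likewise, at a vertex with more than two sectors, there is at most one loose monogon per face.

The incidences between shared vertices and shared faces form a planar bipartite graph, so there are $O(N)$ of them. For a fixed face, the loose digons form a planar graph on the incident shared vertices, without parallel edges and with at most one loop per vertex. Altogether, *only $O(N)$ loose regions lie in shared faces.*

**Monogons.** Vertices with two sectors contribute $O(N)$ monogons. Consider any other monogon $A$ and a neighboring sector. Moving $A$ past this sector preserves validity if $A$ is blank or if the sector has no fixed edge. So neither is the case.

If $A$ has a fixed edge at its corner, then $A$ and the sector meet in a shared $H$-angle, which contains no other bichromatic angle. Otherwise $A$ is loose. Its face is then shared, because a fixed edge of the neighboring sector borders it. So there are $O(N)$ monogons.

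**Digons.** Consider an arc with digons $A$ and $B$ on its two sides. Exchanging $A$ and $B$ is a move, so it destroys validity. In particular, neither digon is blank.

Suppose that $A$ and $B$ have fixed edges at the same end of the arc. Then this end is the only bichromatic angle in some shared $H$-angle. This happens for $O(N)$ arcs.

Otherwise, the exchange preserves the rotations of the fixed edges. If each digon has a corner without fixed edges, then all three arcs lie in the same face of $H$, and the exchange preserves validity by Observation 1. So one digon has fixed edges at both corners, and the other is loose. The face of the loose digon is shared. Hence only $O(N)$ arcs have digons on both sides.

**Counting.** Add at most $|Z|$ edges to connect the plane graph formed by the arcs. All faces other than the monogons and digons now have length at least 3. If there are $\mu$ monogons, Euler's formula bounds the total length of these other faces by $6|Z|+3\mu=O(N)$. Every arc borders one of these faces, or borders a monogon, or lies between two digons. So there are $O(N)$ arcs. ∎

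### 5.3 Few Frames

*Proof of Lemma 5.* We describe each canonical frame by an unlabeled plane graph of size $O(N)$ and $O(N)$ further bits.

**A tree that can be drawn.** The tree $T_\tau$ uses labels that are not points of the drawing, so we first modify it. Subdivide each fixed edge by a midpoint, and create a node for each face of $\mathcal H$. A *hop* is an edge from a face node to the midpoint of a fixed edge on that face.

Let $J$ consist of $H$, of the non-fixed edges of $G$ that belong to $T_\tau$, and of the following hops. For each edge of $T_\tau$ at a face $f$, we take one hop from $f$ to a fixed edge that carries both ends of this tree edge.

If we represent each $H$-angle by its vertex, then labels adjacent in $T_\tau$ are connected in $J$. So all shared vertices and shared faces lie in one component of $J$. We call them *terminals*. Extend a spanning forest of $H$ to a spanning forest of $J$, and let $T$ be its minimal subtree that contains the terminals. It has three properties.

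- **(T1)** $T$ has $O(N)$ leaves.
- **(T2)** Every node of $T$ has at most three incident edges that are not fixed.
- **(T3)** Every cycle of $T\cup H$ lies in $H$.

Let $\hat T$ be obtained from $T$ by suppressing all non-terminal nodes of degree 2. It has size $O(N)$ and does not depend on any drawing.

**The overlay.** Let $D$ be a valid drawing whose canonical frame $M$ for $\pi_\tau$ has $O(N)$ edges. Draw the edges of $G$ that lie in $T$ as in $D$. On the non-fixed ones, leave a short *gap* immediately before and after each crossing. By (T3), what we have drawn separates no face of $H$.

Call a face of $H$ *active* if it contains a gap or an edge of $M$. There are $O(N)$ active faces. Every shared face is active, since it contains a bichromatic angle.

If an inactive face is a node of $T$, draw this node and its hops inside the face without crossings. This is possible because, by (T3), no face is separated at any time. If an active face is a node of $T$, omit the node and draw only a short *stub* of each of its hops.

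The gaps, the stubs and the edges of $M$ are the *items*. There are $O(N)$ of them, by (T2). Each active face, minus the other drawn parts of $T$, is a connected open set that contains its items. Within this set, repeatedly add a *connector* between two groups of items that are not yet connected. By taking a minimal subcurve, we can ensure that its interior avoids all items and earlier connectors. After $O(N)$ steps, two items are connected in this way exactly if they lie in the same face of $H$.

Let $O$ be the union of $M$, the drawn parts of $T$, the items and the connectors. The drawn parts of $T$ meet $M$ only in shared vertices and ports, and they cross each other only at ports. Suppress the remaining vertices of degree 2 of $T$ that are not terminals or ends of items. Then $O$ is a plane graph of size $O(N)$.

We mark each vertex, edge end and angle of $O$ with $O(1)$ bits. These record its role, whether an edge end is fixed, the colors and the slots. They also record the angle classes, which are intervals around their vertices. Finally, for each class they record its tag if the tag is a color, and otherwise only that the tag is a shared label.

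There are $2^{O(N)}$ marked plane graphs of size $O(N)$, and they can be listed in this time. Indeed, $O(N)$ auxiliary edges make such a graph connected. A connected plane graph with $m$ edges is described by a word of length $2m$ over four letters, obtained by walking around a spanning tree [19].

**Recovering the names.** From the marked graph $O$ we read off $M$ with its classes, but without the names of shared labels. We also read off an unlabeled copy of $\hat T$. To do so, continue straight through ports, join the stubs of each group of items to a new node, and suppress the non-terminal nodes of degree 2.

An isomorphism from this copy to $\hat T$ gives the names of all shared vertices and shared faces. It has to preserve the cyclic order of the fixed edges at each vertex. By (T2), once a node of degree $d$ has been mapped, there are at most $6d$ ways to map its edges. The degrees of $\hat T$ sum to $O(N)$, so we can list all such isomorphisms in time $2^{O(N)}$.

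Finally, each shared $H$-angle contains an edge of $M$. The shared $H$-angles at a vertex appear in their prescribed cyclic order, so their names are determined by one cyclic shift per vertex. This gives another factor $2^{O(N)}$. We try all these choices and keep the results that satisfy (F1)–(F4). ∎

## 6 Full Details on the Treewidth Reduction

### 6.1 Quiet Levels

*Proof of Lemma 7.* Let the bond be at level $i$ and belong to the component $K$. Let $\Phi_1,\dots,\Phi_m$ be the face cycles of $R$ that its dual cycle visits. Their vertices have levels $i$ and $i+1$. We call the cells of their vertices and edges *band cells*. As the level is quiet, a band cell is not linked to any other cell.

Draw the edges of $R$ as in the statement, shortcutting self-intersections. Each $\Phi_j$ is then a simple closed curve that no other edge of $R$ crosses. Since $\Phi_j$ is induced and $R-V(\Phi_j)$ is connected, the rest of $R$ lies on one side of this curve. The other side is a face $\Delta_j$. Consecutive faces $\Delta_j$ lie on the two sides of a bond edge. So there is a simple closed curve $\gamma$ through $\Delta_1,\dots,\Delta_m$ as claimed, and it separates $K$ from $R-K$.

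Suppose that a cell other than a band cell enters some $\Delta_j$. It does not cross $\Phi_j$, so one of its connected pieces lies in $\Delta_j$, and all its poles lie on $\Phi_j$. Since $\Phi_j$ is induced, the cell is a band cell, a contradiction.

Thus every cell other than a band cell avoids $\gamma$ and stays on the side of its poles. Two linked edges have a common point in $D^*$. So no link joins an edge of the inside to an edge that is not inside. ∎

*Proof of Lemma 8.* The *depth* of a cell is the least level of its poles. We first observe:

> (∗) Of any two rigids, one has all its cells of depth at least 3 within a single cell of the other.

Let $c$ be the cell of $R$ in the direction of $R'$ in the block and SPQR-trees, and define $c'$ symmetrically. Every cell of $R'$ lies in $c$, except for $c'$ and the cells of its poles. The same holds with the roles exchanged. So, after exchanging the roles if necessary, the root edge lies in $c'$ or in the cell of one of its poles. The excepted cells of $R'$ then have depth at most 2. This proves (∗).

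The insides of selected bonds consist of cells of depth at least 3. Within one rigid they are nested or disjoint by construction. For different rigids this follows from (∗).

In a given rigid, a link makes at most four levels non-quiet. So one of the levels $3,\dots,4\ell+3$ is quiet. By Lemma 7, no link joins a cell of depth at least $4\ell+4$ to a cell of depth at most 2.

Consequently, a link that makes a level $i\ge4\ell+4$ non-quiet joins two different cells of depth at least 3. By (∗), it does so in at most one rigid. Over all rigids together, at most $4\ell$ values $i\ge4\ell+4$ are therefore non-quiet. The $4\ell+1$ offsets select disjoint sets of levels, so one of them is good. ∎

### 6.2 Isolating and Cutting Bonds

*Proof of Lemma 9.* We consider the two steps in turn.

**Step 1.** Let $B$ be the cell of $y$, and let $B'$ be the rest of $G$. As $B$ is a band cell, $B$ and $B'$ share only $y$ and do not cross in $D^*$. Both are connected.

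Suppose that $y\notin V(H)$ and that both contain vertices of $H$. In $D^*$, the vertex $y$ lies in the face of $H\cap B$ that contains $H\cap B'$. It also lies in the face of $H\cap B'$ that contains $H\cap B$. The intersection of these two faces is the unique face of $H$ incident to both parts. So $D^*$ remains valid when we add $y$ to $\mathcal H$.

When we split, $D^*$ restricts to valid drawings of $G_1$ and $G_2$. Conversely, let valid drawings of $G_1$ and $G_2$ be given. In each, choose an angle at $y$ as follows. If $G_i$ has fixed edges at $y$ and the split is given by a curve, choose it within the angle of $H\cap G_i$ that the curve passes through. Otherwise choose any angle. Glue the two drawings at these angles. This creates no crossing and gives a valid drawing.

A split can be found in polynomial time. This is clear if one part has no vertex of $H$. Otherwise, try all faces of $\mathcal H$ at $y$ and all pairs of $H$-angles at $y$ in that face as the two ends of the curve. Each boundary component of the face that does not contain $y$, together with everything behind it, can be put on either side of the curve. The side of everything else is determined. It remains to put each component of $G-y$ on a single side, using both sides. These are equality constraints between Boolean variables.

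Each block of $P$ stays within one instance. When no more splits are possible, the cell of $y$ is empty in the instance that contains the block of $R$. Otherwise $y$ would be a cutvertex of the planarization of the restricted drawing $D^*$. If $y\in V(H)$, a closed curve through $y$ in this drawing would give another split. If $y\notin V(H)$, one of the two sides has no vertex of $H$, which also gives a split.

**Step 2.** The edges at $y$ of the cell of $xy$ are consecutive in $D^*$. Suppose instead that two of them alternate with two other edges at $y$. The first two lie on a cycle within the cell. The other two belong to other edge cells. Since $R-\{x,y\}$ is connected, they lie on a cycle that shares only the vertex $y$ with the cell. The two cycles cross at $y$, so they must cross again. This contradicts the fact that the level is quiet.

Hence we can split $y$ in $D^*$ and draw $yy'$ without crossings. The result is valid. Conversely, contracting the uncrossed edge $yy'$ turns a valid drawing of the new instance into a valid drawing of the old one.

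Both sides of a selected bond are connected, because $K$ and $R-K$ are. By Lemma 7, the two sides are joined only by the new edges and do not cross each other. The new edges thus form a minimal cut of the planarization, and hence a simple cycle of its dual. The same closed curve realizes the bond in the drawing of $R$ from Lemma 7. There the dual cycle is unique, so the curve has the required cyclic order. ∎

*Proof of Lemma 10.* Let $D$ be a valid drawing that respects $\delta$ along a curve $\gamma$. If a marker is needed, then $\gamma$ lies in a single face of $H$, and this is the only face incident to both $H[X]$ and $H[Y]$.

Draw the two cycles of the cap along $\gamma$. Perform the contractions and deletions in the disk that contains $X$. The operations on $H$ are the same as in the definition of the prescribed drawing of $G_Y$. So we obtain a valid drawing of $G_Y$, and in the same way one of $G_X$. Both have the sign of $D$. Each crossing and each old switch belongs to exactly one of them. The drawing of $G_Y$ still respects all bonds in $Y$ that $D$ respects.

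Two points of $\gamma$ are separated by $H$ within the disk of $X$ exactly if some component of $H[X]$ has fixed edges of $\delta$ on both arcs of $\gamma$ between them. The contractions and deletions do not change this. Hence each face of the prescribed drawing of $G_Y$ is shown at most one face of $\mathcal H$ by the parts of $H$ in $Y\cup\delta$ and by the marker. We call this its *name*. The same holds for $G_X$.

Now take any valid drawings of $G_X$ and $G_Y$ with equal signs. Cut both along their rims and discard the caps. As the signs agree, the two remaining disks can be glued with their orientations preserved so that the vertices $z_j$ match. This gives a drawing of $G$ with the same total cost and with the prescribed rotations of the fixed edges.

If $X$ or $Y$ contains no vertex of $H$, this drawing is clearly valid. Otherwise, both drawings give the same name to each point of the rim. If $\delta$ has a fixed edge, this name is the face shown by the next such edge along the rim. If it has none, the name is given by the marker. So the name is constant on each face of the glued drawing of $H$, and Observation 1 applies. ∎

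*Proof of Lemma 11.* Split the subdivision vertices of $F$ again. Undoing this increases the treewidth by at most $k+1$. Step 1 only passes to subgraphs. In a rigid, Step 2 amounts to subdividing an edge.

An instance that we solve is thus a subgraph of a graph obtained by gluing, along vertices and edges, graphs of treewidth at most 2 and *windows*. A window is the part of a rigid between a selected bond, or the face of level 1, and the next selected bonds, with caps attached at these bonds.

A window is planar, because the contracted components in a cap do not cross in the cyclic order of its bond. It contains $O(k)$ consecutive levels of the rigid, and each cap adds $O(1)$ layers. So it is $O(k)$-outerplanar. A $d$-outerplanar graph has treewidth at most $3d-1$ [4], and gluing along vertices and edges does not increase the treewidth. ∎

## 7 Conclusion

A partial drawing of a connected graph can be extended with at most $k$ crossings, whenever this is possible, in time $2^{O(k)}n^{O(1)}$. Prescribing rotations and relative positions thus has only a single-exponential price in $k$, even though crossings allow undrawn parts to move between faces.

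The result has two limitations. First, $G$ has to be connected, whereas the algorithm of [13] handles all graphs. For $k>0$, predrawn parts can force different components of $G$ to cross, and Lemma 7 does not determine on which side of a bond another component lies. Second, we have not tried to optimize the polynomial factor. It would be interesting to make it linear, as it is for $k=0$ [1, 10].
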